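\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{{\bf Identifying migration histories from the joint frequency spectrum.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study several populations, related by splits and admixture pulses, whose sizes and migration rates vary in time. Only the expected joint frequency spectrum of present-day samples is observed. When the rates are piecewise analytic and there is no ghost population, we prove that the folded spectrum determines the whole history, including the number and the dates of the events, for all values of the parameters. On compact parametric families, a sample of finite size is enough. We also treat populations whose sizes vary by a common, merely measurable, factor while the numbers of migrants stay constant. For almost all relative sizes and migration rates, such a history is identifiable. Thus, the one-population counterexample of Myers, Fefferman and Patterson does not extend to this model.
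\end{abstract}

\section{Introduction}
Let genes be sampled today from $D$ populations, and let time $t$ run backwards. A {\em history} is given by dates $0=T_0<T_1<\ldots<T_K<T_{K+1}=\infty$ and by the following rules. During the epoch $I_k=[T_k,T_{k+1})$, there are $d_k$ demes and the ancestral lineages follow a structured coalescent (Notohara, 1990):
\begin{equation}\label{rates}
\begin{array}{l}
\mbox{each pair of lineages in deme $i$ merges at rate } c_i(t)>0,\\
\mbox{each lineage in deme $i$ moves to deme $j\neq i$ at rate } m_{ij}(t)\ge 0.
\end{array}
\end{equation}
The size of deme $i$ is $1/c_i(t)$. At time $T_k$, the lineages are redistributed independently according to a stochastic matrix $A_k$ with $d_{k-1}$ rows and $d_k$ columns, where $d_{-1}=D$. These matrices describe splits and admixture pulses; usually $A_0$ is the identity. Neutral mutations fall on the genealogy at rate $\theta$, each at a new site. The joint frequency spectrum counts the sites according to the number of mutant copies found in each population. It is said to be folded when the mutant and the ancestral alleles are not distinguished.

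Fitting a history to this spectrum is a standard method of demographic inference (see {\em e.g.} Gutenkunst {\em et al.} (2009), Excoffier {\em et al.} (2013)). The method presupposes that different histories have different expected spectra. For one population, this question is well understood. Myers, Fefferman and Patterson (2008) used the M\"untz-Sz\'asz theorem to build distinct smooth size functions with the same spectrum. Bhaskar and Song (2014) proved that piecewise constant, exponential or generalized exponential sizes are identifiable, with explicit sample sizes. Spence {\em et al.} (2016) extended this to coalescents with multiple mergers. These proofs rest on a time change which turns the spectrum into the Laplace transform of one function.

With migration, there is in general no such time change, since the generators at different times do not commute. RoyChoudhury (2014) proved the identifiability of population trees without migration. Kim {\em et al.} (2015), who work with coalescence times, list populations that split and exchange migrants among their open problems, and point out that identifiability is in question. To our knowledge, the identifiability of such histories from the joint spectrum has remained open.

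Here, we solve this problem for all piecewise analytic histories without ghost populations (Theorem \ref{main}). No parameter value is excluded, and neither the order of the events nor their number has to be known. In particular, continuous migration cannot be imitated by pulses, nor by changes of size, within this class. We also show that migration can restore identifiability in a class of size functions where it fails for one population (Theorem \ref{muntz}). The scheme of the first proof (recover Taylor coefficients at the boundary, continue analytically, remove one layer) is the one used by Kohn and Vogelius (1985) for the inverse conductivity problem. Most of the work goes into an estimate of the time derivatives of the spectrum for large samples.

Our results concern the exact expected spectrum. They give no rate of estimation, and this rate is very slow already for one population (Terhorst and Song, 2015). Histories with ghost populations are not covered.

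Section \ref{model} gives the assumptions and the equations satisfied by the spectrum. In Section \ref{suff}, identifiability is reduced to two local conditions. These are checked in Section \ref{results}, where we then deal with finite samples and with irregular sizes. Two computational proofs are placed in the Appendix.

\section{Properties of the structured coalescent model.}\label{model}
Our assumptions on a history are the following.
\begin{itemize}
\item (H1) The rates of each epoch are real analytic on its closure, where the $c_i$ are positive.
\item (H2) The matrix $A_k$ has rank $d_k$, for all $k$.
\item (H3) Two lineages, started at any time in any demes, have a finite mean coalescence time.
\end{itemize}
Assumption (H3) makes the spectrum finite. Assumption (H2) is what we mean by the absence of ghost populations. It holds for a split, for a pulse of proportion less than $1$ from one deme to another, and for the foundation of a deme by admixture of demes which continue to exist.

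For $n\in\N^d$, we write $|n|=\sum_i n_i$, $\binom{n}{k}=\prod_i\binom{n_i}{k_i}$ and $x^n=\prod_i x_i^{n_i}$. The unit vectors are $e_i$. Inside an epoch, $d$ is the current number of demes. On a given compact time interval, $\underline c>0$ is a lower bound of the $c_i$ and $\bar m$ is an upper bound of the sums $\sum_j m_{ij}$.

Let $\ell_t(n)$ be the expected total length of the genealogy of a sample taken at time $t$, with $n_i$ genes in deme $i$. Thus, $\ell_t(e_i)=0$. For $a,b\in\N^d\setminus\{0\}$, take a sample made of a marked group with configuration $a$ and an unmarked group with configuration $b$. Let $\chi_t(a,b)$ be the expected length of the branches whose set of descendants is exactly one of these two groups. The index $T_k-$ refers to lineages which have still to be redistributed by $A_k$, and the index $T_k$ to lineages which have just been redistributed.

We set $\ell=\ell_{0-}$ and $\chi=\chi_{0-}$. In a sample with configuration $n$, the expected number of sites with allele counts $\{k,n-k\}$ is $\theta\binom{n}{k}\chi(k,n-k)$, to be halved if $2k=n$. So, $\theta\chi$ is the expected folded spectrum up to known factors, and $\theta\ell(n)$ is the expected number of segregating sites.

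Adding one gene to the sample gives the consistency relation
\begin{equation}\label{cons}
\chi_t(a,b)=\chi_t(a+e_i,b)+\chi_t(a,b+e_i).
\end{equation}
In particular, $\chi_t$ is non-increasing in $b$. Counting branches also gives
\begin{equation}\label{ellchi}
\ell_t(b+e_i)-\ell_t(b)=\chi_t(e_i,b),\qquad
2\ell_t(n)=\sum_{k\le n,\ k\neq 0,n}\binom{n}{k}\chi_t(k,n-k).
\end{equation}
By (\ref{cons})-(\ref{ellchi}), the functions $\ell_t$ and $\chi_t$ determine each other.

The numbers of lineages in the demes form a Markov chain with generator
$$
G_tf(n)=\sum_i c_i(t)\binom{n_i}{2}[f(n-e_i)-f(n)]+\sum_{i\ne j}m_{ij}(t)n_i[f(n-e_i+e_j)-f(n)].
$$
If we follow the marked and the unmarked lineages, and kill the process when lineages of different groups merge, the generator is
\begin{align}
L_tf(a,b)={}&\sum_i c_i(t)\Big\{\binom{a_i}{2}[f(a-e_i,b)-f(a,b)]\nonumber\\
&\qquad\qquad+\binom{b_i}{2}[f(a,b-e_i)-f(a,b)]-a_ib_if(a,b)\Big\}\nonumber\\
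&+\sum_{i\neq j}m_{ij}(t)\Big\{a_i[f(a-e_i+e_j,b)-f(a,b)]\nonumber\\
&\qquad\qquad+b_i[f(a,b-e_i+e_j)-f(a,b)]\Big\}.\label{L}
\end{align}
Formula (\ref{L}) is also the action of the Wright-Fisher generator with migration on the polynomials $x^a(1-x)^b$. We need two of its features: the degree never increases, and the off-diagonal coefficients are non-negative. For one deme with mutation, this structure is in Chaleyat-Maurel and Genon-Catalot (2007, Proposition 4.4), where it yields finite mixtures of Beta distributions.

Set $s(n)=|n|1_{\{|n|\ge2\}}$ and $\sigma(a,b)=1_{\{|a|=1\}}+1_{\{|b|=1\}}$. Then, $\ell_t$ and $\chi_t$ are the expected time integrals of $s$ and $\sigma$ along the two chains. Hence, inside each epoch,
\begin{equation}\label{ode}
\partial_t\ell_t+G_t\ell_t+s=0,\qquad \partial_t\chi_t+L_t\chi_t+\sigma=0.
\end{equation}
When the sample size is bounded, these are closed finite linear systems. In particular, $\ell_t$ and $\chi_t$ are smooth in $t$ on each epoch.

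\begin{lemma}\label{bounds}
Let $J$ be a compact interval contained in an epoch, and let $q\ge1$. There are $C,\kappa>0$ such that, for $t\in J$, $1\le|a|\le q$, $b\neq0$ and all $j$,
\begin{equation}\label{updown}
\chi_t(a,b)\le \frac{C\log(1+|b|)}{\prod_i(1+b_i)^{a_i}},\qquad
\chi_t(e_j,b)\ge\frac{\kappa}{1+b_j+\log|b|}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $h>0$ such that $J+[0,h]$ lies in the epoch. Let $y(u)$ be the mean number of lineages at time $t+u$, starting from $n$ at time $t$. By the Cauchy-Schwarz and Jensen inequalities, $y'\le-\underline c\,(y^2/(2d)-y/2)$. So, $(1/y)'\ge \underline c/(4d)$ as long as $y\ge2d$, and
\begin{equation}\label{down}
y(u)\le 2d+\Big(\frac1{|n|}+\frac{\underline c\,u}{4d}\Big)^{-1},\qquad \int_0^h y(u)du\le C\log(1+|n|).
\end{equation}
By (\ref{ellchi}) and the monotonicity of $\chi$, we have $\ell_{t+h}(n')\le|n'|\max_{i,j}\chi_{t+h}(e_i,e_j)$ for all $n'$. Therefore, $\ell_t(n)\le\int_0^hy(u)du+Cy(h)\le C'\log(1+|n|)$. Now, (\ref{ellchi}) gives $\binom{a+b}{a}\chi_t(a,b)\le2\ell_t(a+b)$, and $\binom{a_i+b_i}{a_i}\ge(1+b_i)^{a_i}/a_i!$. The upper bound follows.

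For the lower bound, set $H=1+b_j+\log|b|$. Let $Y$ be the ancestral process of the unmarked group alone. The mean number of its migrations during $[t,t+h]$ is bounded by means of (\ref{down}), so that $\E Y_j(u)\le CH$ on this interval. Given $Y$, the marked lineage stays in deme $j$ without merging until time $t+h/H$ with probability
\begin{equation}\label{surv}
\exp\Big(-\int_t^{t+h/H}\big[\textstyle\sum_l m_{jl}(u)+c_j(u)Y_j(u)\big]du\Big).
\end{equation}
By Jensen's inequality, the expectation of (\ref{surv}) is bounded below by a positive constant. On this event, the external branch of the marked gene has length at least $h/H$.
\end{proof}

\section{Sufficient conditions for identifiability.}\label{suff}
The spectrum is unchanged if we relabel the demes of an epoch, or if we insert an event whose matrix is the identity. Two histories are called {\em equivalent} if they coincide after such operations. These operations preserve (H1)-(H3). Hence, when comparing two histories, we may assume that they have the same dates $T_k$. Quantities attached to the second history carry a tilde. We introduce two conditions, to hold for all $k$.
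\begin{itemize}
\item (C1) If $\chi_{T_k-}=\tilde\chi_{T_k-}$, then $d_k=\tilde d_k$ and, after relabelling the demes of $I_k$, $A_k=\tilde A_k$ and $\chi_{T_k}=\tilde\chi_{T_k}$.
\item (C2) If $\chi_{T_k}=\tilde\chi_{T_k}$, then the rates of the two histories coincide on $I_k$.
\end{itemize}

\begin{prop}\label{peel}
Under (C1)-(C2), two histories such that $\ell=\tilde\ell$ are equivalent.
\end{prop}
\begin{proof}
Suppose that $\chi_{T_k-}=\tilde\chi_{T_k-}$, which is true for $k=0$. By (C1)-(C2), the matrices at $T_k$ and the rates on $I_k$ agree, and $\chi_{T_k}=\tilde\chi_{T_k}$. For each bound on the sample size, $\chi_t$ and $\tilde\chi_t$ then solve the same finite linear system (\ref{ode}), with the same value at $T_k$. Thus, they agree on $I_k$. If $k<K$, we get $\chi_{T_{k+1}-}=\tilde\chi_{T_{k+1}-}$ and we conclude by induction.
\end{proof}

\section{Main results.}\label{results}
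\begin{theo}\label{main}
Let two histories satisfy (H1)-(H3). If $\ell(n)=\tilde\ell(n)$ for all $n$, or equivalently if $\chi=\tilde\chi$, then the two histories are equivalent.
\end{theo}

Dilating time by a factor $\lambda$ multiplies $\ell$ by $\lambda$. So, if $\theta$ is unknown, the history is determined up to the unit of time. The same is true if only the normalized spectra are known. Indeed, if $\chi(k,n-k)=\lambda_n\tilde\chi(k,n-k)$ for all $k,n$, then (\ref{cons}) shows that $\lambda_n$ does not depend on $n$. Analyticity cannot be replaced by smoothness, because of the example of Myers {\em et al.} (2008).

In view of Proposition \ref{peel}, the proof consists in checking (C1) and (C2). Both are obtained from samples whose sizes in the different demes grow at different speeds.

\subsection{Condition (C1): Splits and pulses.}
We use the Hausdorff moment theorem in several variables (Hildebrandt and Schoenberg, 1933): a non-negative array $f(a,b)$, $a,b\in\N^d$, which satisfies (\ref{cons}) is equal to $\int x^a(1-x)^b\nu(dx)$ for a unique finite measure $\nu$ on $[0,1]^d$.

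\begin{prop}\label{c1}
Under (H1)-(H3), condition (C1) holds.
\end{prop}
\begin{proof}
Write $T=T_k$, $A=A_k$, $d=d_k$. Let $\nu_{jl}$ be the measure associated with the array $\chi_T(a+e_j,b+e_l)$, and let $\nu^-_{ir}$ be associated with $\chi_{T-}(a+e_i,b+e_r)$. If $a'$ and $b'$ are obtained by redistributing $a$ and $b$ according to $A$, then $\E[x^{a'}(1-x)^{b'}]=(Ax)^a(1-Ax)^b$. Hence, denoting by $A_*$ the image under $x\mapsto Ax$,
\begin{equation}\label{push}
\nu^-_{ir}=\sum_{j,l}A_{ij}A_{rl}\,A_*\nu_{jl}.
\end{equation}
Let ${\cal C}$ be the closure of the convex cone formed by the vectors $(\int g\,d\nu^-_{i1})_i$, where $g$ is bounded, Borel and non-negative. This cone depends only on $\chi_{T-}$. We claim that ${\cal C}=A\R_+^d$.

The inclusion ${\cal C}\subset A\R_+^d$ follows from (\ref{push}). Conversely, as $A$ is injective, there is for each $b$ a function $g$ as above with $g(Ax)=(1-x)^b$ on $[0,1]^d$. Thus, $Av\in{\cal C}$, where
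$$
v_r=\sum_lA_{1l}\,\chi_T(e_r,b+e_l).
$$
Fix $j$ and take $b_j=n$ and $b_r=n^2$ for $r\ne j$. By (\ref{updown}), $v_j\ge\kappa'/n$, whereas $v_r=O(n^{-2}\log n)$ for $r\neq j$. So, $v/v_j\to e_j$ and $Ae_j\in{\cal C}$. This proves the claim.

The columns of $A$ are linearly independent, so that they generate the extreme rays of ${\cal C}$. Therefore, $d$ is determined, and so are the columns, up to their order and to positive factors. These factors are fixed by linear independence and by the fact that the columns add up to $(1,\ldots,1)$. Finally, applying a left inverse of $A$ to both indices in (\ref{push}) gives the measures $A_*\nu_{jl}$. By injectivity, this gives the $\nu_{jl}$, hence $\chi_T$.
\end{proof}

\subsection{Condition (C2): Sizes and migration rates.}
We fix an epoch $I=[T,T')$ and denote time derivatives by an exponent $(r)$. If two histories have the same $\ell_T$, a difference between their rates has to be compensated in (\ref{ode}) by a difference between time derivatives of $\ell_t$. We show that these derivatives are too small for this.

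\subsubsection{Bounds on the time derivatives.}
Set
$$
w(a,b)=|b|^{1/4}\prod_i(1+b_i)^{-a_i}.
$$
For $p=0,1$, let ${\cal E}_p$ be the space of functions $f_t(a,b)$, $t\in I$, with the following property: for each compact $J\subset I$ and each $q$, the ratio $|f_t(a,b)|/(|b|^pw(a,b))$ is bounded for $t\in J$, $1\le |a|\le q$, $b\ne0$. We have $\sigma\in{\cal E}_1$ and, by Lemma \ref{bounds}, $\chi_t\in{\cal E}_0$.

\begin{lemma}\label{loss}
If $f\in{\cal E}_0$ satisfies (\ref{cons}), then $L_t^{(r)}f_t\in{\cal E}_1$ for all $r\ge0$.
\end{lemma}
\begin{proof}
The operator $L_t^{(r)}$ has the form (\ref{L}), with locally bounded coefficients. For $b_i\ge2$, relation (\ref{cons}) gives $f(a,b-e_i)-f(a,b)=f(a+e_i,b-e_i)$. Moreover, for $|a|\le q$,
$$
w(a+e_i,b-e_i)\le 2^qw(a,b)/b_i,\qquad w(a,b-e_i+e_j)\le2^qw(a,b),
$$
and both $w(a-e_i,b)$ and $w(a-e_i+e_j,b)$ are at most $(1+b_i)w(a,b)$. So, each term of (\ref{L}) is $O(|b|w(a,b))$.
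\end{proof}

The factor $|b|$ lost in Lemma \ref{loss} is recovered by solving the equation. This rests on a Lyapunov function, which is constructed in the Appendix.

\begin{lemma}\label{lyap}
Let $J\subset I$ be compact and $q\ge1$. On the set $\{1\le|a|\le q,\ b\neq0\}$, there is a function $W$, with $W/w$ bounded above and below by positive constants, such that
$$
L_tW(a,b)\le(C-\varepsilon|b|)\,W(a,b),\qquad t\in J,
$$
for some $C,\varepsilon>0$.
\end{lemma}

\begin{prop}\label{reg}
For all $r\ge0$, $\chi_t^{(r)}\in{\cal E}_0$. Moreover,
\begin{equation}\label{ellr}
|\ell_T^{(r)}(b)|\le C_r|b|^{1/4}\log(1+|b|).
\end{equation}
\end{prop}
\begin{proof}
Assume that $\chi^{(p)}\in{\cal E}_0$ for $p\le r$. All these derivatives satisfy (\ref{cons}). Differentiating (\ref{ode}) $r$ times and using Lemma \ref{loss}, we first obtain $\chi^{(r+1)}\in{\cal E}_1$.

Let $T<S<S'<T'$. Choose a smooth function $\zeta$, equal to $1$ on $[T,S]$ and to $0$ at $S'$, and set $f_t=\zeta(t)\chi_t^{(r+1)}$. Differentiating (\ref{ode}) $r+1$ times gives
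$$
(\partial_t+L_t)f_t=\zeta'(t)\chi_t^{(r+1)}-\zeta(t)\sum_{p=0}^r\binom{r+1}{p}L_t^{(r+1-p)}\chi_t^{(p)}.
$$
The right-hand side belongs to ${\cal E}_1$. Fix $q$ and take $W$ from Lemma \ref{lyap} with $J=[T,S']$. Then, $|(\partial_t+L_t)f_t|\le M|b|W$ for some $M$, when $t\in J$ and $|a|\le q$. The two functions
$$
g_t^{\pm}=\frac M\varepsilon e^{C(S'-t)}W\pm f_t
$$
satisfy $(\partial_t+L_t)g^\pm_t\le0$ and $g^\pm_{S'}\ge0$. Each finite set $\{|a|\le q,\ |b|\le n\}$ is closed for the killed chain. Dynkin's formula on this set yields $g^\pm_t\ge0$. Thus, $|\chi_t^{(r+1)}|\le C'w$ on $[T,S]$ for $|a|\le q$, which completes the induction.

For (\ref{ellr}), we build the sample $b$ one gene at a time and use (\ref{ellchi}). This gives the bound $C|b|^{1/4}\sum_i\sum_{0\le u<b_i}(1+u)^{-1}$.
\end{proof}

\subsubsection{Identification of the rates.}
\begin{prop}\label{c2}
Under (H1)-(H3), condition (C2) holds.
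\end{prop}
\begin{proof}
We have $\ell_T=\tilde\ell_T$. Let $r\ge0$, and suppose that the derivatives at $T$ of order less than $r$ of all rates are the same for the two histories. Set
$$
\gamma_i=c_i^{(r)}(T)-\tilde c_i^{(r)}(T),\qquad \mu_{ij}=m_{ij}^{(r)}(T)-\tilde m_{ij}^{(r)}(T).
$$
Successive differentiations of (\ref{ode}) give $\ell_T^{(p)}=\tilde\ell_T^{(p)}$ for $p\le r$, and then
$$
\tilde\ell_T^{(r+1)}-\ell_T^{(r+1)}=(G_T^{(r)}-\tilde G_T^{(r)})\ell_T.
$$
By (\ref{ellchi}) and (\ref{ellr}), it follows that, for $|b|\ge2$,
\begin{multline}\label{key}
-\sum_l\gamma_l\binom{b_l}{2}\chi_T(e_l,b-e_l)
+\sum_{l\neq p}\mu_{lp}\,b_l\,[\chi_T(e_p,b-e_l)-\chi_T(e_l,b-e_l)]\\
=O(|b|^{1/4}\log|b|).
\end{multline}
We estimate the terms of (\ref{key}) by (\ref{updown}), as $n\to\infty$.

First, fix $i$ and take $b_i=n^2$ and $b_l=n$ for $l\ne i$. The coefficient of $\gamma_i$ has absolute value at least $\kappa' n^2$. All the other terms are $O(n\log n)$. Hence, $\gamma_i=0$, and the first sum disappears.

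Next, fix $i\ne j$ and take $b_i=n^3$, $b_j=n$ and $b_l=n^2$ otherwise. Then, $b_i\chi_T(e_j,b-e_i)\ge\kappa' n^2$. Since $b_l/b_p\le n$ for all $(l,p)\neq(i,j)$, the other terms are again $O(n\log n)$. Hence, $\mu_{ij}=0$.

By induction on $r$, the rates have the same Taylor series at $T$. By (H1), they coincide on $I$.
\end{proof}
Propositions \ref{peel}, \ref{c1} and \ref{c2} prove Theorem \ref{main}.

\subsection{Samples of finite size.}
We call {\em analytic family} a set of histories satisfying (H1)-(H3), indexed by a compact box $\Theta\subset\R^p$, with fixed $K$ and $d_k$, and such that:
\begin{itemize}
\item the dates $T_k$ and the matrices $A_k$ are real analytic on $\Theta$;
\item for $k<K$, the rates at time $T_k+u(T_{k+1}-T_k)$ are real analytic on $[0,1]\times\Theta$;
\item the rates of the last epoch are constant in time and real analytic on $\Theta$.
\end{itemize}
This covers isolation with migration, secondary contact, and the three-population model of human expansion of Gutenkunst {\em et al.} (2009), when their parameters range over compact intervals.

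\begin{prop}\label{finite}
For every finite union of analytic families, there is an integer $n_0$ with the following property. Two histories of this union which have the same expected folded spectrum, for one sample of $n_0$ genes per population, are equivalent.
\end{prop}
\begin{proof}
For each $n$, the map $\omega\mapsto\ell^\omega(n)$ is real analytic on $\Theta$. Indeed, in the last epoch, the length is $-G^{-1}s$, where $G$ is invertible on $\{2\le|n|\le q\}$ by (H3). It is then transported by finite linear systems with analytic coefficients, and by transition matrices which are polynomial in the $A_k$.

Take two of the families, possibly equal. By a theorem of Frisch (1967), the ring of germs of real analytic functions along a compact box is Noetherian. So, on $\Theta\times\tilde\Theta$, the ideal generated by the functions $\ell^\omega(n)-\tilde\ell^{\tilde\omega}(n)$ is generated by those with $|n|\le n_0$, for some $n_0$. By (\ref{cons})-(\ref{ellchi}), these generators vanish when the spectra agree for the sample $(n_0,\ldots,n_0)$. Then, all the functions vanish, and Theorem \ref{main} applies.
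\end{proof}

For normalized spectra, the same argument applied to $\ell^\omega(n)\tilde\ell^{\tilde\omega}(n')-\ell^\omega(n')\tilde\ell^{\tilde\omega}(n)$ gives the history up to the unit of time. Unlike the one-population bounds of Bhaskar and Song (2014), our $n_0$ is not explicit.

\subsection{Sizes without regularity.}
We call {\em proportional history} a history with a single epoch, $A_0$ equal to the identity, and rates
$$
c_i(t)=c_i/\eta(t),\qquad m_{ij}(t)=m_{ij}/\eta(t).
$$
Here, the constant base rates $(c,m)$ satisfy (H3), and $\eta$ is a measurable function bounded away from $0$ and $\infty$. All sizes vary by the factor $\eta$, and the numbers of migrants $m_{ij}(t)/c_i(t)$ are constant. For $d=1$, this class contains the counterexample of Myers {\em et al.} (2008).

\begin{theo}\label{muntz}
Let $d\ge2$, and let $E$ be a set of directed edges along which some deme can be reached from all the others. Set $m_{ij}=0$ outside $E$. For Lebesgue almost all $(c,m)\in(0,\infty)^d\times(0,\infty)^E$, the following holds for every $\eta$. Any proportional history which has the same function $\ell$ as $(c,m,\eta)$ has the same rates at almost every time.
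\end{theo}

No genericity is asked of the second history. In this subsection, $G$ and $L$ are the generators with the base rates. As in Myers {\em et al.} (2008), we use the clock $\tau=\int_0^tdu/\eta(u)$ and set $\hat\eta(\tau)=\eta(t)$. Then,
\begin{equation}\label{lap}
\ell=\int_0^\infty\hat\eta(\tau)e^{\tau G}s\,d\tau,\qquad \chi=\int_0^\infty\hat\eta(\tau)p_\tau\,d\tau,\qquad p_\tau=e^{\tau L}\sigma.
\end{equation}
Let $\chi^0$ correspond to $\eta=1$. The ratio $\chi/\chi^0$ is bounded above and below, so that $\chi$ satisfies (\ref{updown}). We first identify the base rates.

\begin{prop}\label{base}
Two proportional histories with $\ell=\tilde\ell$ satisfy $(\tilde c,\tilde m)=\lambda(c,m)$ for some $\lambda>0$.
\end{prop}
\begin{proof}
The function $\tau\mapsto p_\tau(a,b)$ is a sum of two terms of the form $P(S\le\tau<S')$, with random times $S\le S'$. Its total variation is at most $4$. Therefore, $L\chi=\int\hat\eta(\tau)\,\partial_\tau p_\tau\,d\tau$ is bounded. So is $\tilde L\chi$, since $\chi=\tilde\chi$.

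Fix $i\neq j$. The operator $L/c_i-\tilde L/\tilde c_i$ has the form (\ref{L}), with coefficients $\gamma_l,\mu_{lp}$ such that $\gamma_i=0$. By (\ref{cons}), its action on $\chi$ at $(e_j,b)$, $|b|\ge2$, is
\begin{multline*}
\sum_{l\ne i}\gamma_l\binom{b_l}{2}\chi(e_j+e_l,b-e_l)-\gamma_jb_j\chi(e_j,b)+\sum_{l\ne j}\mu_{jl}[\chi(e_l,b)-\chi(e_j,b)]\\
+\sum_{l\ne p}\mu_{lp}\,b_l\,[\chi(e_j+e_l,b-e_l)-\chi(e_j+e_p,b-e_l)],
\end{multline*}
and this quantity is bounded. Take $b_i=n^4$, $b_j=n$ and $b_l=n^2$ otherwise. By (\ref{updown}), all terms are $O(n\log n)$, except $-\mu_{ij}n^4\chi(2e_j,b')$, where $b'=b-e_i$. With $N=\lceil n^{3/2}\rceil$, relations (\ref{cons}) and (\ref{updown}) give, for large $n$,
$$
N\chi(2e_j,b')\ge\chi(e_j,b')-\chi(e_j,b'+Ne_j)\ge\kappa'/n.
$$
So, $n^4\chi(2e_j,b')$ is at least of order $n^{3/2}$. Hence, $\mu_{ij}=0$, that is, $m_{ij}/c_i=\tilde m_{ij}/\tilde c_i$.

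It remains to prove that $\tilde c_i/c_i$ does not depend on $i$. Let $v\in(0,\infty)^d$ and $b_l=\lfloor nv_l\rfloor$. Let $Y$ be the ancestral process with the base rates, started from $b-e_i$. On the time scale $1/n$, migration produces $O(1)$ jumps. By the law of large numbers for density dependent chains (Kurtz, 1970), $Y_i(\tau/n)/n$ converges in probability, locally uniformly, to the solution of $y'=-c_iy^2/2$, $y(0)=v_i$. Computing the survival probability as in (\ref{surv}), we get
$$
\liminf_n p_{\tau/n}(e_i,b-e_i)\ge\varphi_i(\tau):=(1+c_iv_i\tau/2)^{-2}.
$$
By Fatou's lemma, $\liminf n\chi^0(e_i,b-e_i)\ge\int_0^\infty\varphi_i=2/(c_iv_i)$. On the other hand, the stationary form of (\ref{ode}), with (\ref{ellchi}) and (\ref{updown}), gives
$$
\sum_ic_i\binom{b_i}{2}\chi^0(e_i,b-e_i)=|b|+O(\log n).
$$
The lower bounds already account for the limit $\sum_i v_i$ of this sum divided by $n$. Thus, $n\chi^0(e_i,b-e_i)\to\int\varphi_i$ for each $i$. Since $\int(\varphi_i-p_{\cdot/n}(e_i,b-e_i))^+\to0$ by dominated convergence, $p_{\cdot/n}(e_i,b-e_i)$ tends to $\varphi_i$ in $L^1$. Consequently,
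$$
n\chi(e_i,b-e_i)=\int_0^\infty\frac{\hat\eta(\tau/n)}{(1+c_iv_i\tau/2)^2}\,d\tau+o(1).
$$
Choose $v_l=1/c_l$. Then, $n\chi(e_i,b-e_i)-n\chi(e_j,b-e_j)\to0$. The same formula holds for the second history, whose factor is bounded below. It shows that this difference stays away from $0$, unless $\tilde c_i/c_i=\tilde c_j/c_j$.
\end{proof}

Let $V_q$ be the space of functions on $\{2\le|n|\le q\}$, extended by $0$ when $|n|=1$. For one deme, $V_q$ has dimension $q-1$ and the eigenvalues of $-G$ are the $\binom k2$, whose inverses have a finite sum. This is the source of the counterexample. With migration, (\ref{lap}) involves many more eigenvalues, as the next lemma shows. It is proved in the Appendix.

\begin{lemma}\label{krylov}
For almost all $(c,m)\in(0,\infty)^d\times(0,\infty)^E$ and all $q\ge4$, the vectors $G^rs$, $r\ge0$, span a subspace of $V_q$ of dimension at least $D_q=(\lfloor q/2\rfloor-1)^2$.
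\end{lemma}

\begin{proof}[Proof of Theorem \ref{muntz}]
Let $(c,m)$ be as in Lemma \ref{krylov}. By Proposition \ref{base}, after dividing $\tilde\eta$ by a constant, the two histories have the same base rates. Let $F$ be the Laplace transform of the difference of their time-changed factors. It is holomorphic for $\mathrm{Re}\,z>0$ and bounded for $\mathrm{Re}\,z>1$. By (H3), the eigenvalues of $-G$ on $V_q$ have positive real parts, and (\ref{lap}) reads $F(-G)s=0$. Hence, $F$ vanishes, with multiplicities, at the roots of the minimal polynomial of the vector $s$ for $-G$. There are at least $D_q$ such roots.

The matrix $G$ is block triangular with respect to $|n|$. By Gershgorin's theorem, an eigenvalue $z$ of $-G$ in the block $|n|=k$ satisfies
$$
\mathrm{Re}\,z\ge\underline c\Big(\frac{k^2}{2d}-\frac k2\Big),\qquad|\mathrm{Im}\,z|\le\bar mk,\qquad|z|\le Ck^2.
$$
Apart from finitely many blocks, it lies in the sector $\Sigma=\{|\mathrm{Im}\,z|\le\mathrm{Re}\,z-2\}$. So, for all $q$, $F$ has at least $D_q-C'$ zeros in $\Sigma\cap\{|z|\le Cq^2\}$. The counting function of these zeros grows at least linearly, and the sum of $1/|z|$ over them diverges.

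The zeros of a non-zero bounded holomorphic function on $\{\mathrm{Re}\,z>1\}$ satisfy the Blaschke condition $\sum(\mathrm{Re}\,z-1)/(1+|z-1|^2)<\infty$. In $\Sigma$, the general term is at least a constant times $1/|z|$. Therefore, $F=0$ and the time-changed factors agree almost everywhere. Since $t=\int_0^\tau\hat\eta(u)du$, the clocks agree, and $\eta=\tilde\eta$ almost everywhere.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{lyap}.}
Choose $R\ge\max(2,8\bar m/\underline c)$ so large that $(1-1/y)^{-k}\le1+5k/(4y)$ for $y\ge R$ and $0\le k\le q$. Set $\beta_i=R+b_i$, $\beta=R+|b|$ and
$$
W(a,b)=(4q)^{|a|}\,\beta^{1/4}\prod_i\beta_i^{-a_i}.
$$
This function is comparable to $w$ for $|a|\le q$. We bound the contribution to $L_tW/W$ of each kind of transition in deme $i$.
\begin{itemize}
\item Killing contributes $-c_ia_ib_i$.
\item A merger of unmarked lineages multiplies $W$ by at most $1+5a_i/(4\beta_i)-1/(4\beta)$. The contribution is at most $\frac58c_ia_ib_i-c_i\binom{b_i}{2}/(4\beta)$.
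\item A merger of marked lineages multiplies $W$ by $\beta_i/(4q)$. As $\binom{a_i}{2}\le qa_i/2$, the contribution is at most $\frac18c_ia_i\beta_i$.
\item The move of a marked lineage to deme $j$ multiplies $W$ by $\beta_i/\beta_j\le\beta_i/R$. The total contribution is at most $\bar ma_i\beta_i/R\le\frac18c_ia_i\beta_i$.
\item The move of an unmarked lineage multiplies $W$ by at most $1+5a_i/(4\beta_i)$. The total contribution is at most $\frac54\bar ma_i$.
\end{itemize}
In the sum, $c_ia_ib_i$ has coefficient $-1+\frac58+\frac18+\frac18<0$. Hence,
$$
\frac{L_tW}{W}\le C'-\frac{\underline c}{4\beta}\Big(\frac{|b|^2}{2d}-\frac{|b|}{2}\Big)\le C-\frac{\underline c}{8d}|b|,
$$
where we used $|b|^2/\beta\ge|b|-R$. \qed

\subsection{Proof of Lemma \ref{krylov}.}
Fix $q$. The linear independence of $s,Gs,\ldots,G^{D_q-1}s$ means that some minor, which is a polynomial in $(c,m)$, does not vanish. So, it is enough to find one point of $\R^d\times\R^E$ where it holds. This is the case if $z\mapsto(z-G)^{-1}s$ has at least $D_q$ distinct poles.

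We may assume that $(1,2)\in E$. Take $c_2=1$, $c_1=\gamma$ positive and irrational, $m_{12}=\mu$, and all other migration rates equal to $0$. The configurations $(n_1,n_2)$ carried by the first two demes, with $n_2\ge1$ and $n_1+n_2\le q$, form a closed set, to which we restrict everything. We have $G=G_0+\mu M$, with
$$
Mf(n_1,n_2)=n_1[f(n_1-1,n_2+1)-f(n_1,n_2)].
$$
Setting $R_z=(z-G_0)^{-1}$, we get, locally uniformly outside the spectrum of $G_0$,
\begin{equation}\label{resolv}
(z-G)^{-1}s=R_zs+\mu R_zMR_zs+O(\mu^2).
\end{equation}

Let $(N_t)$ be the pure death process on $\{1,2,\ldots\}$ with rates $\binom j2$, and let ${\cal K}$ be its generator. Denote by $\alpha_j(f)$ the coefficient of $e^{-\binom j2t}$ in $\E[f(N_t)\mid N_0=j]$. This is a linear form in $f(1),\ldots,f(j)$, which gives weight $1$ to $f(j)$ and vanishes on constants for $j\ge2$. Let $\iota(j)=j$ and $\delta=1_{\{1\}}$. The classical formulae for the mean and the law of $N_t$ (Tavar\'e, 1984) give
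\begin{equation}\label{tav}
\alpha_j(\iota)=\frac{j!\,(j-1)!}{(2j-2)!},\qquad\alpha_j(\delta)=(-1)^{j-1}\alpha_j(\iota).
\end{equation}
Set $u=(z-{\cal K})^{-1}\iota$ and $v=(z-{\cal K})^{-1}\delta$. Since $s=n_1+n_2$ for $n_1\ge1$, and $s=n_2-\delta(n_2)$ for $n_1=0$,
$$
R_zs(n_1,n_2)=\begin{cases}[(z-\gamma{\cal K})^{-1}\iota](n_1)+u(n_2),&n_1\ge1,\\ u(n_2)-v(n_2),&n_1=0.\end{cases}
$$
Therefore, for $n_1\ge1$ and some function $g$,
$$
MR_zs(n_1,n_2)=g(n_1)+n_1[u(n_2+1)-u(n_2)]-\delta(n_1)v(n_2+1).
$$

Let $k,l\ge2$, with $k+l\le q$ and $k+l$ even. There are $D_q$ such pairs. As $\gamma$ is irrational, the points $z_{kl}=-\gamma\binom k2-\binom l2$ are distinct and are not poles of $R_zs$. For the same reason, $R_zf(k,l)$ has at most a simple pole at $z_{kl}$, with residue $(\alpha_k\otimes\alpha_l)(f)$. So, the residue of $R_zMR_zs(k,l)$ at $z_{kl}$ is $\rho_{kl}(z_{kl})$, where
$$
\rho_{kl}(z)=\alpha_k(\iota)\,\alpha_l\big(u(\cdot+1)-u\big)-\alpha_k(\delta)\,\alpha_l\big(v(\cdot+1)\big).
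$$
This rational function does not depend on $\gamma$. Among its terms, only $u(l+1)$ and $v(l+1)$ have a pole at $-\binom{l+1}2$. By (\ref{tav}), the residue of $\rho_{kl}$ there is
$$
\alpha_k(\iota)\alpha_{l+1}(\iota)-\alpha_k(\delta)\alpha_{l+1}(\delta)=\big(1+(-1)^{k+l}\big)\alpha_k(\iota)\alpha_{l+1}(\iota)>0.
$$
Thus, $\rho_{kl}$ is not identically zero, and we can choose $\gamma$ such that $\rho_{kl}(z_{kl})\neq0$ for all our pairs.

Now, evaluate (\ref{resolv}) at $(k,l)$ and integrate over a small circle around $z_{kl}$, the discs being disjoint. The result is $2\pi i\,\mu\,\rho_{kl}(z_{kl})+O(\mu^2)$, which is not zero for small $\mu>0$. Hence, $(z-G)^{-1}s$ has a pole in each of the $D_q$ discs. A countable union over $q$ of the exceptional sets ends the proof. \qed

\end{document}
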